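\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\1}{{\bf 1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\begin{document}
\title{Sharp strong approximation of time-dependent radial Dunkl processes under arbitrarily weak repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the strong rate of convergence of the $\theta$-Euler--Maruyama scheme for particle systems in a Weyl chamber with multiplicative noise. For every positive repulsion, collisions included, and in every $L^p$, the error with $n$ steps is $O(n^{-1/2})$ at each grid point and $O(\sqrt{\log n/n})$ uniformly over the grid. The logarithm disappears under a Feller condition on the walls, critical case included. For colliding radial Dunkl processes, no method based on the same Brownian increments can remove it. The same rates are attained by truncated schemes, which may be fully explicit.
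\end{abstract}

\section{Introduction}

The object of this paper is the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\rd X(t)=\sigma(t,X(t))\rd B(t)+b(t,X(t))\rd t+\sum_{\alpha\in R_+}\frac{k(t,\alpha)}{\langle\alpha,X(t)\rangle}\alpha\rd t,\qquad X(0)=\xi\in\bW,\quad t\in[0,T].
\end{equation}
Here $R_+$ is a positive root system in $\bR^d$ with Weyl chamber $\bW$, $B$ is a $d_1$-dimensional Brownian motion, and $k>0$.

When $\sigma$ is the identity, $b=0$ and $k$ is a time-independent multiplicity function, $X$ is a radial Dunkl process. Bessel processes and Dyson's Brownian motions are examples. Such a process avoids the walls exactly when $\min k\ge1/2$, see \cite{De}. Existence in the presence of collisions goes back to \cite{CeLe,De}, and \cite{Ma} treats classical root systems with general diagonal noise.

In dimension one, the backward Euler scheme has been analysed for $k>1/2$ in \cite{DNS}, and it has order one for larger $k$ \cite{Al,NS}. For $k<1/2$, rates which deteriorate as $k\downarrow0$ are given in \cite{HJN}. In higher dimensions, the analyses in \cite{NT20,NT24,DN,DNT} rest on negative moments of $\langle\alpha,X(t)\rangle$, and so need strong repulsion. The closest result is that of Do, Ngo and Taguchi \cite[Theorems 4.1 and 4.2]{DNT}. They prove order $1/2$ in the $L^2$-sup norm for the $\theta$-scheme with $\theta<1/2$ if $p_*>6$, and for a truncated scheme if $p_*>8$. Here $p_*=\inf 2k/\overline\sigma^2-1$, and $\overline\sigma$ is a uniform bound for $\sigma$. For radial Dunkl processes these conditions read $k>7/2$ and $k>9/2$. They also assume a sign condition on $b$ and an algebraic identity for $k$.

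We remove all these restrictions. For Lipschitz coefficients, every $p<\infty$, and $\theta$ in an interval containing $[0,1/2]$, we prove the following (Theorems \ref{main1} and \ref{main3}).
\begin{itemize}
\item For every $k>0$, the $L^p$-error at each grid point is $O(n^{-1/2})$, and the $L^p$-sup error is $O(\sqrt{\log n/n})$.
\item Under the Feller condition \eqref{F} below, which is implied by $p_*\ge0$, the $L^p$-sup error is $O(n^{-1/2})$.
\item For a radial Dunkl process with $\min k<1/2$, every method using the same grid values of $B$ has $L^1$-sup error at least $c\sqrt{\log n/n}$.
\end{itemize}
Thus, for radial Dunkl processes, the estimate of \cite{DNT} holds if and only if $\min k\ge1/2$. Theorem \ref{main2} gives the corresponding bounds for truncated schemes.

The proofs replace negative moments by a deterministic stability estimate whose constant does not depend on the size of the drift (Lemma \ref{dual}). It is a discrete, dual form of the Lipschitz property of the Skorokhod map on polyhedra, due to Dupuis and Ishii \cite{DI}, see also \cite{DR}. S{\l}omi\'nski \cite{Sl} used that property to obtain the rate $\sqrt{\log n/n}$ for reflected SDEs. To remove the logarithm we use two further observations. The uniform error depends only logarithmically on the number of steps spent near the walls. Moreover, errors made near the walls are damped by the repulsion before a given time is reached.

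Section \ref{S2} constructs the solution and studies its behaviour near the walls. Section \ref{S3} contains two general estimates. The schemes, their rates and the lower bounds are in Section \ref{S4}.

\subsection*{Notations}
We work on a filtered probability space $(\Omega,\sF,(\sF_t),\bP)$ satisfying the usual conditions, and $\|\cdot\|_p$ is the $L^p(\bP)$-norm. Matrices carry the Frobenius norm. We write $x_\alpha=\langle\alpha,x\rangle$ and $\fm(x)=\min_{\alpha\in R_+}x_\alpha$. Sums over roots run over $R_+$ unless stated otherwise. We put $\osc(X;s,t)=\sup_{u,v\in[s,t]}|X(u)-X(v)|$. For $n\ge2$, let $h=T/n$, $t_j=jh$ and $\Lambda=\log n$. The positive constants $c,C$ are deterministic and may change from line to line. They may depend on the data of \eqref{SDE} and on the fixed parameters of a statement, but not on $n$, $\theta$ or the time index.

\section{Radial Dunkl processes with arbitrary repulsion}\label{S2}

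\subsection{Root systems and Weyl chamber}
Let $R\ne\emptyset$ be a reduced root system, not necessarily crystallographic or spanning $\bR^d$, and let $\bW=\{\fm>0\}$. We use standard facts from \cite[Chapter 1]{Hum}.

Let $\sE$ be the finite set of nonzero subspaces spanned by roots. For $E\in\sE$, let $P_E$ be the orthogonal projection onto $E$, $R_E=R_+\cap E$, and $\psi_E(x)=\sum_{\alpha\in R_E}|x_\alpha|$. By equivalence of norms,
\begin{equation}\label{norms}
c|P_Ex|\le\psi_E(x)\le C|P_Ex|,\qquad |P_{E+\bR\beta}x|\le C(|P_Ex|+|x_\beta|)\quad(\beta\in R_+).
\end{equation}
The set $R\cap E$ is a root system, and each of its positive systems $R'$ satisfies
\begin{equation}\label{rho}
\Big\langle\alpha,\sum_{\beta\in R'}\beta\Big\rangle>0\qquad(\alpha\in R').
\end{equation}
Indeed, the left side is $|\alpha|^2$ for a simple root of $R'$, since its reflection permutes the other elements of $R'$. Pairing with $\xi\in\bW$ shows that
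\begin{equation}\label{cone}
\sum_\alpha c_\alpha\le C\Big|\sum_\alpha c_\alpha\alpha\Big|\qquad\text{if all }c_\alpha\ge0.
\end{equation}
In particular the closed cone generated by $R_+$ contains no line. So there is a smallest $\kappa\in[0,1)$ such that $\langle u,v\rangle\ge-\kappa|u||v|$ for all $u,v$ in this cone. We set
\[
\theta_*=\frac1{1+\kappa}\in(1/2,1].
\]

\subsection{Existence, uniqueness and the Feller condition}
The following assumption is in force throughout.

\begin{Ass}\label{Ass}
\begin{enumerate}
\item[(i)] The functions $b:[0,T]\times\bR^d\to\bR^d$ and $\sigma:[0,T]\times\bR^d\to\bR^{d\times d_1}$ are measurable, and Lipschitz in $x$ uniformly in $t$. For $x\in\overline\bW$,
\[
|b(t,x)-b(s,x)|+|\sigma(t,x)-\sigma(s,x)|\le C(1+|x|)|t-s|^{1/2}.
\]
\item[(ii)] For each $\alpha\in R_+$, the function $k(\cdot,\alpha):[0,T]\to(0,\infty)$ is $1/2$-H\"older continuous.
\end{enumerate}
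\end{Ass}

In particular $\underline k=\min k>0$. Some statements also use the \emph{Feller condition}
\begin{equation}\label{F}
|\sigma(t,x)^\top\alpha|^2\le2k(t,\alpha)|\alpha|^2\quad\text{for all }t\in[0,T],\ \alpha\in R_+\text{ and }x\in\overline\bW\text{ with }x_\alpha=0.\tag{F}
\end{equation}
The standing hypotheses of \cite[Section 4]{DNT} imply Assumption \ref{Ass} and \eqref{F}.

Put $f(t,x)=\sum_\alpha k(t,\alpha)\alpha/x_\alpha$ and
\[
V(s,t)=\int_s^t\sum_\alpha\frac{\rd u}{X_\alpha(u)},\qquad \Gamma(t)=1+\sup_{s\le t}|X(s)|,\qquad\Gamma=\Gamma(T).
\]
A solution of \eqref{SDE} is a continuous adapted $\overline\bW$-valued process with $V(0,T)<\infty$ which satisfies the equation. We write it as $X=w+K$, where
\[
w(t)=\xi+\int_0^t\sigma(s,X(s))\rd B(s)+\int_0^tb(s,X(s))\rd s,\qquad K(t)=\int_0^tf(s,X(s))\rd s.
\]

\begin{Thm}\label{exist}
SDE \eqref{SDE} has a unique strong solution, and $\Gamma$ and $V(0,T)$ have moments of all orders. If \eqref{F} holds, then $X$ stays in $\bW$, and $A=\int_0^T\fm(X(t))^{-2}\rd t$ satisfies $\bP(A>a)\le Ca^{-1/8}$ for $a\ge1$.
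\end{Thm}

\subsection{Proof of Theorem \ref{exist}}
\begin{proof}[Existence and uniqueness]
We have $\langle x-y,f(t,x)-f(t,y)\rangle\le0$ on $\bW$. Pathwise uniqueness therefore follows from It\^o's formula and Gronwall's lemma.

Let $g_\eps(x)=1/(x\vee\eps)$. An SDE with Lipschitz coefficients of linear growth and normal reflection in the convex cone $\overline\bW$ has a unique strong solution \cite{Ta}. So there is a $\overline\bW$-valued process $X^\eps=w^\eps+K^\eps$, where $w^\eps$ is defined from $X^\eps$ as above and
\[
\rd K^\eps=\sum_\alpha\alpha\{k(t,\alpha)g_\eps(X^\eps_\alpha)\rd t+\rd L^\eps_\alpha\}.
\]
Here $L_\alpha^\eps$ is nondecreasing and grows only when $X^\eps_\alpha=0$. Since $\langle X^\eps,\rd K^\eps\rangle\le C\rd t$, all moments of $\sup|X^\eps|$ and $\sup|w^\eps|$ are bounded uniformly in $\eps$. By \eqref{cone}, the same holds for the variation of $K^\eps$ and for $\int_0^Tg_\eps(X_\alpha^\eps)\rd t$. For $x,y\ge0$,
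\[
(x-y)(g_\eps(x)-g_{\eps'}(y))\le(\eps+\eps')(g_\eps(x)+g_{\eps'}(y)).
\]
The reflection terms contribute nonpositively to $\rd|X^\eps-X^{\eps'}|^2$. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities thus give $\bE\sup|X^\eps-X^{\eps'}|^2\le C(\eps+\eps')$. Along a subsequence, $(X^\eps,w^\eps)$ converges uniformly a.s.\ to a limit $(X,w)$. By Fatou's lemma, the moment bounds hold and $L=X-w-\int_0^\cdot f(s,X(s))\rd s$ has finite variation.

We show that $L=0$ by the local time argument of \cite{CeLe}. Since $\int_0^T\rd\langle X_\alpha\rangle/X_\alpha<\infty$, the occupation formula and the right continuity of local time in the level show that $X_\alpha$ has no local time at $0$. Tanaka's formula gives $\1_{\{X_\alpha=0\}}\rd X_\alpha=0$. The set $\{X_\alpha=0\}$ is Lebesgue null, so $\1_{\{X_\alpha=0\}}\langle\alpha,\rd L\rangle=0$.

Now let $E\in\sE\cup\{\{0\}\}$. On a compact time interval on which $X_\beta>0$ for all $\beta\in R_+\setminus E$, passing to the limit in $\rd K^\eps$ gives $P_{E^\perp}\rd L=0$. Hence both $P_E\rd L$ and $P_{E^\perp}\rd L$ vanish on the set of times at which the roots orthogonal to $X(t)$ span $E$. These sets cover $[0,T]$, so $L=0$.
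\end{proof}

\begin{proof}[The bound under \eqref{F}]
For large $\Sigma$ and $u$, let
\[
\tau=T\wedge\inf\{t:\Gamma(t)\ge\Sigma\text{ or }\fm(X(t))\le e^{-u}\}.
\]
Let $\cL$ be the generator of \eqref{SDE}, evaluated at $x\in\bW$ with $1+|x|\le\Sigma$. Expanding $x$ in the basis dual to the simple roots shows that its distance to $\{y\in\overline\bW:y_\alpha=0\}$ is at most $Cx_\alpha$. So \eqref{F} gives
\begin{equation}\label{F2}
|\sigma(t,x)^\top\alpha|^2\le2k(t,\alpha)|\alpha|^2+C\Sigma x_\alpha.
\end{equation}

In this proof we only use those $E\in\sE$ for which $R\cap E$ is irreducible. Put
\[
D_E=|P_Ex|,\qquad J_E=\sum_{\alpha\in R_E}\frac1{D_Ex_\alpha},\qquad H_E=\frac{\Sigma}{\fm(x)}+\sum_{E'\supsetneq E}J_{E'}.
\]
If $\beta\notin E$ is not orthogonal to $E$, then $E'=E+\bR\beta$ is again irreducible, and \eqref{norms} gives
\begin{equation}\label{cross}
\frac1{D_Ex_\beta}\le\frac C{D_{E'}}\Big(\frac1{D_E}+\frac1{x_\beta}\Big)\le CJ_{E'}.
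\end{equation}

Suppose that $\dim E\ge2$. By Schur's lemma, $\sum_{\alpha\in R_E}\alpha\alpha^\top/|\alpha|^2=q_EP_E$, where $q_E=|R_E|/\dim E>1$. Let $s_E=|\sigma^\top P_E|^2$ and $k_E=\sum_{\alpha\in R_E}k(t,\alpha)$. Then \eqref{F2} yields $q_Es_E\le2k_E+C\Sigma D_E$. On $\bW$ the function $\psi_E$ is linear. Using \eqref{rho} and \eqref{cross}, we obtain
\[
\cL\log D_E\ge\frac{k_E-s_E/2}{D_E^2}-CH_E\ge\frac c{D_E^2}-CH_E,\qquad
\cL\log\psi_E\ge cJ_E-\frac C{D_E^2}-CH_E.
\]
For a small constant $c'>0$, it follows that $\cL(\log D_E+c'\log\psi_E)\ge cJ_E-CH_E$. Apply It\^o's formula up to $\tau$. Since $\bE V(0,T)<\infty$, downward induction on $\dim E$ gives $\bE\int_0^\tau J_E\rd t\le C\Sigma$ whenever $\dim E\ge2$. Therefore $\bE\int_0^\tau H_{\bR\alpha}\rd t\le C\Sigma$ for every $\alpha\in R_+$.

By \eqref{F2} and \eqref{cross}, for $0<\nu\le1$,
\[
\cL\log x_\alpha\ge-CH_{\bR\alpha},\qquad\cL(x_\alpha^\nu/\nu)\ge x_\alpha^\nu\big(c\nu x_\alpha^{-2}-CH_{\bR\alpha}\big).
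\]
The first inequality gives $\bE[-\log X_\alpha(\tau)]\le C\Sigma$. As $X_\alpha(\tau)\le C\Sigma$, we get $\bP(\fm(X(\tau))\le e^{-u})\le C\Sigma/u$. Letting $u\to\infty$ and then $\Sigma\to\infty$ shows that $X$ stays in $\bW$.

In the second inequality take $\nu=1/u$. Then $e^{-1}\le X_\alpha^\nu\le C\Sigma$ on $[0,\tau]$, so $\bE\int_0^\tau X_\alpha^{-2}\rd t\le C\Sigma^2u^2$. Thus
\[
\bP(A>a)\le C(\Sigma^{-1}+\Sigma u^{-1}+\Sigma^2u^2a^{-1}).
\]
For large $a$, choose $\Sigma=a^{1/8}$ and $u=a^{1/4}$.
\end{proof}

\subsection{Increments and the distance to the walls}
Condition \eqref{F} is not assumed in this subsection. The martingale $M(t)=\int_0^t\Gamma(s)^{-1}\sigma(s,X(s))\rd B(s)$ has a bounded integrand. For $s<t$, put
\[
\zeta(s,t)=1+(t-s)^{-1/2}\sup_{u\in[s,t]}|M(u)-M(s)|.
\]
By the exponential martingale inequality, there is $c_0>0$ such that
\begin{equation}\label{gauss}
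\bE\big[e^{c_0\zeta(s,t)^2}\,\big|\,\sF_s\big]\le2\qquad(0\le s<t\le T).
\end{equation}

\begin{Lem}\label{incr}
For $0\le s<t\le T$,
\begin{gather}
cV(s,t)\le|K(t)-K(s)|\le C\big(\osc(w;s,t)+\sqrt{t-s}\big),\label{incr1}\\
\osc(w;s,t)+\osc(X;s,t)+V(s,t)\le C\Gamma\sqrt{t-s}\,\zeta(s,t).\label{incr2}
\end{gather}
\end{Lem}
\begin{proof}
The first inequality is \eqref{cone}. We have $\langle X(u)-X(s),f(u,X(u))\rangle\le C$ for a.e.\ $u$. Since $K=X-w$,
\[
|K(t)-K(s)|^2=2\int_s^t\langle K(u)-K(s),f(u,X(u))\rangle\rd u\le C(t-s)+C\osc(w;s,t)V(s,t).
\]
This proves \eqref{incr1}. The martingale part of $w$ is $\int\Gamma(u)\rd M(u)$, and $\Gamma(\cdot)$ is nondecreasing. Integration by parts gives $\osc(w;s,t)\le C\Gamma\sqrt{t-s}\,\zeta(s,t)$, and \eqref{incr2} follows.
\end{proof}

\begin{Lem}\label{ball}
For every $N>0$ there is $C>0$ such that $\bP(\fm(X(t))\le r)\le C|\log r|^{-N}$ for all $t\in[0,T]$ and $r\in(0,1/2)$.
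\end{Lem}
\begin{proof}
We may take $r$ small. Let $r_i=r^{4^{-i}}$ and $\Sigma=|\log r|^{1/4}$. If $\fm(X(t))\le r$, start with the line $E$ spanned by a root $\alpha$ with $X_\alpha(t)\le r_0$. As long as some $\beta\in R_+\setminus E$ has $X_\beta(t)\le r_{\dim E}$, add it to $E$. By \eqref{norms} we end with $E\in\sE$ such that, with $u=r_{\dim E}$,
\begin{equation}\label{Eevent}
|P_EX(t)|\le Cu^4,\qquad X_\beta(t)>u\quad(\beta\in R_+\setminus E).
\end{equation}
It suffices to estimate the probability of \eqref{Eevent} for a fixed $E$.

Let $s=(t-u^3)^+$. By \eqref{incr2}, outside an event of probability at most $C|\log r|^{-N}$ we have $\Gamma<\Sigma$ and $\osc(X;s,t)<u^{5/4}$. Since $\xi\in\bW$, these bounds exclude \eqref{Eevent} when $s=0$. So let $s=t-u^3$. Let $\tau$ be the first time from $s$ on at which $|X|\ge\Sigma$, or $|P_EX|\ge2u^{5/4}$, or $X_\beta\le u/2$ for some $\beta\in R_+\setminus E$. The preceding bounds and \eqref{Eevent} imply $\tau>t$.

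On $[s,\tau)$ the process $Z=|P_EX|^2$ has drift at least $2\underline k-C\Sigma u^{5/4}-Cu^{1/4}\ge\underline k$. Also $\rd\langle Z\rangle\le2C_1\Sigma^2Z\rd v$ for a constant $C_1$. Put $\lambda(v)=(u^8+C_1\Sigma^2(t-v))^{-1}$, so that $\lambda'=C_1\Sigma^2\lambda^2$. By It\^o's formula,
\[
\exp\Big(-\lambda(v)Z(v)+\underline k\int_s^v\lambda(v')\rd v'\Big),\qquad v\in[s,t],
\]
stopped at $\tau$, is a supermartingale with initial value at most $1$. Consequently
\[
\bP(\tau>t,\ Z(t)\le Cu^8)\le Ce^{-\underline k\int_s^t\lambda}\le Cu^{c/\Sigma^2}\le Ce^{-c|\log r|^{1/2}}.\qedhere
\]
\end{proof}

\section{General estimates for implicit schemes}\label{S3}

The first estimate is deterministic. Its constants depend only on $R$.

\begin{Lem}\label{dual}
Let $c_{\alpha,j}\ge0$, $\delta_{\alpha,j}\in\bR$, $z_0=0$, and
\begin{equation}\label{rec}
z_j-z_{j-1}=-\sum_\alpha c_{\alpha,j}\big(\langle\alpha,z_j\rangle-\delta_{\alpha,j}\big)\alpha,\qquad j=1,\dots,m.
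\end{equation}
Choose a unit vector $\phi_{m+1}$ with $\langle\phi_{m+1},z_m\rangle=|z_m|$, and define $\phi_m,\dots,\phi_1$ by
\[
\phi_{j+1}=\phi_j+\sum_\alpha c_{\alpha,j}\langle\alpha,\phi_j\rangle\alpha.
\]
Put $\mu_{\alpha,j}=c_{\alpha,j}|\langle\alpha,\phi_j\rangle|$ and $\mu_j=\sum_\alpha\mu_{\alpha,j}$. Then $|\phi_j|\le1$, and
\begin{equation}\label{dual1}
|z_m|\le\sum_{j=1}^m\sum_\alpha\mu_{\alpha,j}|\delta_{\alpha,j}|,\qquad\sum_{j=1}^m\mu_j\le C.
\end{equation}
Moreover, for $E\in\sE$,
\begin{equation}\label{dual2}
\psi_E(\phi_{j+1})-\psi_E(\phi_j)\ge c\sum_{\alpha\in R_E}\mu_{\alpha,j}-C\sum_{\beta\notin E}\mu_{\beta,j}.
\end{equation}
\end{Lem}
\begin{proof}
The matrix $I+\sum_\alpha c_{\alpha,j}\alpha\alpha^\top$ is symmetric with eigenvalues at least $1$. So $\phi_j$ is well defined, $|\phi_j|\le1$, and
\[
\langle\phi_{j+1},z_j\rangle=\langle\phi_j,z_{j-1}\rangle+\sum_\alpha c_{\alpha,j}\delta_{\alpha,j}\langle\alpha,\phi_j\rangle.
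\]
Summation gives the first part of \eqref{dual1}.

Choose a positive system $R'$ of $R\cap E$ on which $\langle\cdot,\phi_j\rangle\ge0$, and let $\rho=\sum_{\alpha\in R'}\alpha$. Then $\psi_E(\phi_j)=\langle\rho,\phi_j\rangle$ and $\psi_E(\phi_{j+1})\ge\langle\rho,\phi_{j+1}\rangle$. Hence
\[
\psi_E(\phi_{j+1})-\psi_E(\phi_j)\ge\sum_\alpha c_{\alpha,j}\langle\alpha,\phi_j\rangle\langle\alpha,\rho\rangle.
\]
For $\alpha\in R_E$, one of $\pm\alpha$ lies in $R'$, so \eqref{rho} gives $\langle\alpha,\phi_j\rangle\langle\alpha,\rho\rangle\ge c|\langle\alpha,\phi_j\rangle|$. This proves \eqref{dual2}. Taking $E=\operatorname{span}R$ and summing over $j$ proves the second part of \eqref{dual1}.
\end{proof}

The second estimate concerns a weighted count of the steps spent near the walls. For $0\le i<n$, put
\[
a_i=\frac h{h+\fm(X(t_i))^2},\qquad\Xi_i=\sum_{j=i+1}^n\frac{e^{c_0\zeta(t_i,t_j)^2}}{(j-i)^2},\qquad S=\sum_{i=0}^{n-1}a_i\Xi_i,\qquad G=\log(2+S).
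\]
We abbreviate $\zeta_j=\zeta(t_{j-1},t_j)$ and $o_j=\osc(X;t_{j-1},t_j)$. Thus $o_j\le C\Gamma\sqrt h\,\zeta_j$.

\begin{Lem}\label{count}
For every $p\ge1$ we have $\|G\|_p\le C\Lambda$. Under \eqref{F} we have $\|G\|_p\le C$.
\end{Lem}
\begin{proof}
By \eqref{gauss}, $\bE[\Xi_i|\sF_{t_i}]\le4$. So $\bE S\le4n$, and the first claim follows from Markov's inequality.

Assume \eqref{F}. For $a\ge1$, let $I=\{i<n:a_0+\dots+a_{i-1}\le a\}$ and $S^a=\sum_{i\in I}a_i\Xi_i$. Then $\bE S^a\le4(a+1)$. By \eqref{incr2},
\[
\int_{t_i}^{t_{i+1}}\fm(X(t))^{-2}\rd t\ge ca_i(\Gamma\zeta_{i+1})^{-2}.
\]
If $S^a\ne S$, then $\sum_{i\in I}a_i>a$, and the Cauchy--Schwarz inequality gives
\[
a^2\le\sum_{i\in I}a_i\zeta_{i+1}^{-2}\sum_{i\in I}a_i\zeta_{i+1}^2\le C\Gamma^2AS^a.
\]
Hence $\bP(S>a^{3/2})\le8a^{-1/2}+\bP(C\Gamma^2A>a^{1/2})$. By Theorem \ref{exist}, this is bounded by a negative power of $a$, uniformly in $n$.
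\end{proof}

\section{Numerical schemes and their rates}\label{S4}

\subsection{$\theta$-Euler--Maruyama scheme}
The schemes are those of \cite{DNT}. Given a function $g$, set $Y_0=\xi$ and
\begin{equation}\label{scheme}
\begin{split}
Y_{j+1}&=Y_j+\sigma(t_j,Y_j)(B(t_{j+1})-B(t_j))+b(t_j,Y_j)h+\theta U_j+(1-\theta)U_{j+1},\\
U_j&=h\sum_\alpha k(t_j,\alpha)g(Y_{j,\alpha})\alpha,\qquad Y_{j,\alpha}=\langle\alpha,Y_j\rangle.
\end{split}
\end{equation}
The $\theta$-Euler--Maruyama scheme corresponds to $g(x)=1/x$, $\theta\in[0,1)$ and $Y_j\in\bW$. Each step has a unique solution. Indeed, it is the critical point equation of a strictly convex function of the form $\frac12|y-x|^2-\sum_\alpha c_\alpha\log y_\alpha$, which tends to $+\infty$ at $\partial\bW$ and at infinity. We denote the error by $e_\ell=X(t_\ell)-Y_\ell$.

\begin{Thm}\label{main1}
Let $p\in[1,\infty)$ and $\theta_0\in[0,\theta_*)$. There is $C>0$ such that, for all $n\ge2$ and $\theta\in[0,\theta_0]$,
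\begin{align}
\max_{\ell\le n}\|e_\ell\|_p&\le\frac C{\sqrt n},\label{A}\\
\Big\|\max_{\ell\le n}|e_\ell|\Big\|_p&\le C\sqrt{\frac{\log n}n}.\label{B}
\end{align}
If in addition \eqref{F} holds, then
\begin{equation}\label{C}
\Big\|\max_{\ell\le n}|e_\ell|\Big\|_p\le\frac C{\sqrt n}.
\end{equation}
\end{Thm}

Since $\theta_*>1/2$, the theorem covers the trapezoidal rule. We do not claim that this range of $\theta$ is maximal.

\subsection{Truncated $\theta$-Euler--Maruyama scheme}
Now take $g(x)=g_\eps(x)=1/(x\vee\eps)$, $\theta\in[0,1]$ and $Y_j\in\bR^d$ in \eqref{scheme}. Since $g_\eps$ is bounded, continuous and nonincreasing, the same convexity argument gives unique solvability. For $\theta=1$ the scheme is explicit.

\begin{Thm}\label{main2}
Let $p\in[1,\infty)$ and $c_*>0$. The following statements hold uniformly in $n\ge2$ and $\theta\in[0,1]$.
\begin{enumerate}
\item[(i)] If $\eps=c_*\sqrt h$, then \eqref{A} holds and $\|\max_\ell|e_\ell|\|_p\le C\log n/\sqrt n$. Under \eqref{F}, the bound \eqref{C} holds.
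\item[(ii)] If $\eps=c_*\sqrt{h/\log n}$, then \eqref{B} holds.
\end{enumerate}
\end{Thm}

\subsection{Proof of the uniform bounds}
We treat both schemes together, with $p\ge2$, and with $\eps\le C\sqrt h$ in the truncated case. Put
\begin{gather*}
w^n_\ell=\xi+\sum_{j<\ell}\big\{\sigma(t_j,Y_j)(B(t_{j+1})-B(t_j))+b(t_j,Y_j)h\big\},\\
\Delta_m=\max_{\ell\le m}|w(t_\ell)-w^n_\ell|+\sqrt h\,(1+V(0,T)).
\end{gather*}
The BDG inequality, Assumption \ref{Ass} and \eqref{incr2} give
\begin{equation}\label{BDG}
\|\Delta_m\|_p^p\le Ch^{p/2}+Ch\sum_{\ell<m}\|e_\ell\|_p^p.
\end{equation}

Write $k_{\alpha,j}=k(t_j,\alpha)$, and define $\hat x_{\alpha,j}>0$ by $h/\hat x_{\alpha,j}=\int_{t_{j-1}}^{t_j}X_\alpha(s)^{-1}\rd s$. This number lies between the extreme values of $X_\alpha$ on $[t_{j-1},t_j]$. Summing \eqref{scheme} gives $Y_\ell=w^n_\ell+\sum_{j=1}^\ell U_j+\theta(U_0-U_\ell)$. Since $k$ is $1/2$-H\"older and $|U_0|\le Ch$, we obtain for $\ell\le m$
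\begin{equation}\label{dec}
|e_\ell-z_\ell|\le C\Delta_m+|U_\ell|,\qquad z_\ell=\sum_{j=1}^\ell\sum_\alpha q_{\alpha,j}\alpha,\qquad q_{\alpha,j}=hk_{\alpha,j}\Big(\frac1{\hat x_{\alpha,j}}-g(Y_{j,\alpha})\Big).
\end{equation}

\begin{Lem}\label{path}
Let $\lambda=\sqrt h$ for the $\theta$-scheme, and $\lambda=\sqrt h+h/\eps+\Gamma^3\eps G$ for the truncated scheme. Almost surely, for every $m\le n$,
\[
\max_{\ell\le m}(|e_\ell|+|U_\ell|)\le C\big(\Delta_m+\lambda+\Gamma^3\sqrt{hG}\big).
\]
\end{Lem}
\begin{proof}
\emph{Step 1: the truncation.} We construct $L_{\alpha,j}\ge0$, with $L_{\alpha,0}=0$, and $\tilde x_{\alpha,j}>0$ such that
\begin{equation}\label{queue}
hk_{\alpha,j}g(\tilde x_{\alpha,j})=\frac{hk_{\alpha,j}}{\hat x_{\alpha,j}}+L_{\alpha,j-1}-L_{\alpha,j},\qquad L_{\alpha,j}\le C\lambda,\qquad|\tilde x_{\alpha,j}-X_\alpha(t_j)|\le C(\lambda+o_j).
\end{equation}
For the $\theta$-scheme, take $L=0$ and $\tilde x=\hat x$.

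For the truncated scheme, fix $\alpha$ and drop it from the indices. Set
\[
L_j=\big(L_{j-1}+hk_j(\hat x_j^{-1}-\eps^{-1})\big)^+,\qquad\frac{hk_j}{\tilde x_j}=\min\Big\{\frac{hk_j}{\hat x_j}+L_{j-1},\frac{hk_j}\eps\Big\}.
\]
The identity in \eqref{queue} holds, and $\eps\le\tilde x_j\le\hat x_j\vee\eps$. The second inequality is an equality if $L_{j-1}=0$.

Suppose that $L_l>0$. Let $i<l$ be the last index with $L_i=0$, and let $\zeta=\zeta(t_i,t_l)$. Then $\hat x_{i+1}<\eps$ and
\[
0<L_l\le CV(t_i,t_l)-\underline k(t_l-t_i)/\eps.
\]
By \eqref{incr2}, $\sqrt{t_l-t_i}\le C\Gamma\eps\zeta$. Using \eqref{incr2} again,
\[
L_l+\sup_{[t_i,t_l]}X_\alpha\le C\Gamma^2\eps\zeta^2.
\]
As $\eps\le C\sqrt h$, we have $l-i\le C(\Gamma\zeta)^2$ and $a_i\ge c(\Gamma\zeta)^{-4}$. Thus $e^{c_0\zeta^2}\le(l-i)^2S/a_i\le C(\Gamma\zeta)^8S$, whence $\zeta^2\le C\Gamma G$. We have shown that $L_l>0$ implies $L_l+X_\alpha(t_l)\le C\lambda$. Distinguishing the cases $L_{j-1}=0$ and $L_{j-1}>0$ now gives the last bound in \eqref{queue}.

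\emph{Step 2: linearization.} Since $g$ is nonincreasing, we can write
\[
hk_{\alpha,j}\big(g(\tilde x_{\alpha,j})-g(Y_{j,\alpha})\big)=-c_{\alpha,j}(\tilde x_{\alpha,j}-Y_{j,\alpha})
\]
with $c_{\alpha,j}\ge0$, and with $c_{\alpha,j}\le Ch/(\tilde x_{\alpha,j}Y_{j,\alpha})$ when $Y_{j,\alpha}>0$. By \eqref{dec} and \eqref{queue}, the sequence $\tilde z_j=z_j-\sum_\alpha L_{\alpha,j}\alpha$ satisfies \eqref{rec} with $|\delta_{\alpha,j}|\le C(\Delta_m+\lambda+|U_j|+o_j)$ for $j\le m$. For $\ell\le m$, Lemma \ref{dual} with terminal index $\ell$ gives
\begin{equation}\label{lin}
|e_\ell|\le C\Big(\Delta_m+\lambda+\max_{j\le m}|U_j|+\Gamma\sqrt h\sum_{j\le\ell}\mu_j\zeta_j\Big).
\end{equation}

\emph{Step 3: near and far steps.} Put $\bar e=\lambda+\max_{\ell\le m}|e_\ell|$ and $Q=(2+S)\Gamma^2\bar e^2/h\ge2$. Call $j\le m$ \emph{far} if $\fm(X(t_{j-1}))>C_1(\bar e+o_j)$, and \emph{near} otherwise. If the constant $C_1$ is large, then at a far step all $\tilde x_{\alpha,j}$ and $Y_{j,\alpha}$ exceed $\fm(X(t_{j-1}))/2$. So
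\[
\mu_j\le Ca_{j-1},\qquad|U_j|\le C\sqrt h\qquad(j\text{ far}).
\]
At a near step, $a_{j-1}\ge ch/(\Gamma\zeta_j\bar e)^2$. Hence $e^{c_0\zeta_j^2}\le S/a_{j-1}\le C\zeta_j^2Q$, and
\[
\zeta_j\le C\sqrt{\log Q}\qquad(j\text{ near}).
\]
At far steps we use the elementary inequality $\zeta_j\le C\sqrt{\log Q}+CQ^{-1}e^{c_0\zeta_j^2}$. Together with $\sum_j\mu_j\le C$, these bounds give
\begin{equation}\label{weights}
\sum_{j\le\ell}\mu_j\zeta_j\le C\sqrt{\log Q}+CS/Q\le C\sqrt{\log Q}.
\end{equation}

\emph{Step 4: the drift increments.} We claim that
\begin{equation}\label{U}
\max_{j\le m}|U_j|\le C\big(\Delta_m+\lambda+\Gamma\sqrt{h\log Q}\big).
\end{equation}
For the truncated scheme, $|U_j|\le Ch/\eps$ suffices. For the $\theta$-scheme, $Y_{j-1}\in\bW$ gives $\langle U_j,Y_j-Y_{j-1}\rangle\le Ch$. Inserting \eqref{scheme} and using the definition of $\kappa$,
\[
(1-\theta)|U_j|^2\le Ch+|U_j|\big(|w^n_j-w^n_{j-1}|+\theta\kappa|U_{j-1}|\big).
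\]
If $j$ is near, then $|w^n_j-w^n_{j-1}|\le2\Delta_m+C\Gamma\sqrt{h\log Q}$. If $j$ is far, then $|U_j|\le C\sqrt h$. In both cases
\[
|U_j|\le\frac{\theta\kappa}{1-\theta}|U_{j-1}|+C\big(\Delta_m+\Gamma\sqrt{h\log Q}\big).
\]
Since $\theta_0\kappa/(1-\theta_0)<1$, this proves \eqref{U}.

By \eqref{lin}--\eqref{U}, $\bar e\le C(\Delta_m+\lambda+\Gamma\sqrt{h\log Q})$. Finally,
\[
\Gamma\sqrt{h\log Q}\le\Gamma\sqrt{hG}+C\Gamma^{3/2}h^{1/4}\bar e^{1/2}.
\]
Young's inequality absorbs the last term, which gives the bound for $\bar e$. The bound for $U_j$ then follows from \eqref{U}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}, except \eqref{A}]
Combine Lemma \ref{path} with \eqref{BDG}. By induction on $m$, all norms are finite. The discrete Gronwall inequality and H\"older's inequality give
\begin{equation}\label{supb}
\Big\|\max_{\ell\le n}(|e_\ell|+|U_\ell|)+\Delta_n\Big\|_p\le
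\begin{cases}
C\sqrt{h\|G\|_p}&\text{for the $\theta$-scheme},\\
C(h/\eps+\eps\|G\|_{2p})&\text{for the truncated scheme}.
\end{cases}
\end{equation}
In the second case we used $\sqrt{hG}\le h/\eps+\eps G$. Lemma \ref{count} completes the proof.
\end{proof}

\subsection{Proof of the bound at a fixed time}
We prove \eqref{A} for the $\theta$-scheme and for the truncated scheme with $\eps=c_*\sqrt h$. By \eqref{supb} we may assume that $n$ is large. Fix $1\le m\le n$.

For $0\le i<n$, consider two families of intervals:
\begin{itemize}
\item the $\lceil\Lambda\rceil$ steps following $t_i$;
\item the intervals $J_{i,0}=[t_i,t_{i+1}]$ and $J_{i,s}=[t_{i+2^{s-1}},t_{i+2^s}]$, $s\ge1$.
\end{itemize}
We intersect all intervals with $[0,T]$ and discard those of zero length. Let $\Omega_m$ be the event on which the following hold.
\begin{enumerate}
\item[(a)] $\Gamma+V(0,T)\le\Lambda^{1/8}$, and $\Delta_n+\max_j\{|e_j|+|U_j|+o_j+V(t_{j-1},t_j)\}\le\sqrt h\Lambda^2$.
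\item[(b)] $\sum_J\zeta(J)^2\le C_2\Lambda$ for each of the above families.
\item[(c)] $\fm(X(t_m))\ge e^{-\sqrt\Lambda}$.
\end{enumerate}
For a large constant $C_2$, we have
\begin{equation}\label{good}
\bP(\Omega_m^c)\le C\Lambda^{-N}\qquad\text{for every fixed }N.
\end{equation}
For (a), the second quantity has $L^p$-norm at most $C\sqrt h\Lambda$ for all $p$, by \eqref{supb}, \eqref{gauss} and \eqref{incr2}. So Markov's inequality applies. For (b), each of the $2n$ families consists of at most $C\Lambda$ nonoverlapping intervals. Successive conditioning in \eqref{gauss} gives $\bE\exp(c_0\sum_J\zeta(J)^2)\le n^C$, and we take a union bound. For (c), use Lemma \ref{ball}.

\begin{Lem}\label{fixed}
For large $n$, we have $|e_m|\le C(\Delta_m+\Gamma\sqrt h)$ on $\Omega_m$.
\end{Lem}
\begin{proof}
\emph{Step 1: linearization.} Put
\[
r=\sqrt h\Lambda^5,\qquad c_{\alpha,j}=\frac{hk_{\alpha,j}}{(X_\alpha(t_j)\vee r)^2}\le C\Lambda^{-10}.
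\]
With $z$ and $q$ from \eqref{dec}, define $\delta_{\alpha,j}$ by $q_{\alpha,j}=-c_{\alpha,j}(\langle\alpha,z_j\rangle-\delta_{\alpha,j})$. Then \eqref{rec} holds. Let $\phi_j$ and $\mu_{\alpha,j}$ be as in Lemma \ref{dual}.

If $X_\alpha(t_j)\ge r$, then by (a) both $\hat x_{\alpha,j}$ and $Y_{j,\alpha}$ equal $X_\alpha(t_j)(1+O(\Lambda^{-3}))$. In particular the truncation is inactive, and
\[
q_{\alpha,j}=-c_{\alpha,j}\big(\hat x_{\alpha,j}-Y_{j,\alpha}+O(\sqrt h)\big).
\]
By \eqref{dec}, $|\delta_{\alpha,j}|\le C(\Delta_m+|U_j|+o_j)$. If $X_\alpha(t_j)<r$, then \eqref{cone} and (a) give $|q_{\alpha,j}|+|z_j|\le C\sqrt h\Lambda^2$. So $|\delta_{\alpha,j}|\le C\sqrt h\Lambda^{12}$.

Let $\mathcal N=\{1\le j\le m:\fm(X(t_j))<r\}$. For $j\notin\mathcal N$ we have $|U_j|\le C\sqrt h$, and $m\notin\mathcal N$ by (c). Therefore \eqref{dual1} and \eqref{dec} yield
\[
|e_m|\le C\Delta_m+C\Gamma\sqrt h\sum_{j\le m}\mu_j\zeta_j+C\sqrt h\Lambda^{12}\sum_{j\in\mathcal N}\mu_j.
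\]
It remains to prove that
\begin{equation}\label{two}
\sum_{j\le m}\mu_j\zeta_j\le C\qquad\text{and}\qquad\sum_{j\in\mathcal N}\mu_j\le C\Lambda^{-12}.
\end{equation}

\emph{Step 2: averaging over blocks.} Split $\{1,\dots,m\}$ into blocks $I$ of $\lceil\Lambda\rceil$ consecutive indices, the last one possibly shorter. On a block, $X$ oscillates by at most $2\sqrt h\Lambda^3$, which is much smaller than $r$. So the numbers $c_{\alpha,j}$, $j\in I$, are comparable to their maximum $\bar c_\alpha$. By (b), $\sum_{j\in I}\zeta_j\le C\Lambda$. By its recursion, $\phi_j$ oscillates on $I$ by at most $C\sum_{j\in I}\mu_j$. For a full block, it follows that
\[
\sum_{j\in I}\mu_{\alpha,j}\zeta_j\le C\Lambda\bar c_\alpha\max_{j\in I}|\langle\alpha,\phi_j\rangle|\le C\sum_{j\in I}\mu_{\alpha,j}+C\Lambda\bar c_\alpha\sum_{j\in I}\mu_j\le C\sum_{j\in I}\mu_j.
\]
The shorter block contributes at most $C\Lambda\bar c_\alpha\le C$. By \eqref{dual1}, the first part of \eqref{two} follows.

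\emph{Step 3: damping.} Fix $E\in\sE$. Put $D_j=D_{E,j}=r+|P_EX(t_j)|$ and $\gamma_j=h/D_j^2\le1$. For $\alpha\in R_E$ we have $c_{\alpha,j}\ge c\gamma_j$, so $\sum_{\alpha\in R_E}\mu_{\alpha,j}\ge c\gamma_j\psi_E(\phi_j)$. Hence \eqref{dual2} gives, for some $c_1>0$,
\begin{equation}\label{damp}
\psi_E(\phi_{j+1})\ge e^{c_1\gamma_j}\psi_E(\phi_j)+c\mu_j-C\sum_{\beta\notin E}\mu_{\beta,j}.
\end{equation}
Let $\nu=\nu_E=4^{\dim E-1}\Lambda^{-1/2}$, which is at most $1/2$ for large $n$. Put $\pi_0=0$ and
\[
\pi_j=\max_{1\le i\le j}D_i^{-\nu}\exp\Big(-c_1\sum_{l=i+1}^j\gamma_l\Big).
\]
We claim that
\begin{equation}\label{env}
D_j^{-\nu}\le\pi_j\le\Theta D_j^{-\nu},\qquad\Theta=\exp(C\Lambda^{1/4}).
\end{equation}

To see this, fix $i<j$ and put $\eta_s=\sum_{s'\le s}2^{(s'-s)/2}\zeta(J_{i,s'})\ge1$. By (b) and Young's convolution inequality, $\sum_s\eta_s^2\le C\Lambda$. By \eqref{incr2},
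\[
D_l\le D_i+C\Gamma\sqrt{2^sh}\,\eta_s\qquad(t_l\in J_{i,s}).
\]
Let $N$ be the number of $s$ with $D_i^2\le2^sh\le(j-i)h$. For each such $s$, the sum of $\gamma_l$ over $i+2^{s-1}<l\le i+2^s$ is at least $c(\Gamma\eta_s)^{-2}$. The Cauchy--Schwarz inequality and (a) give
\[
\sum_{l=i+1}^j\gamma_l\ge\frac{cN^2}{\Gamma^2\Lambda}\ge cN^2\Lambda^{-5/4}.
\]
On the other hand $(j-i)h\le2^{N+1}D_i^2$, so $D_j\le C\Lambda2^{N/2}D_i$. Therefore
\[
\Big(\frac{D_j}{D_i}\Big)^\nu\exp\Big(-c_1\sum_{l=i+1}^j\gamma_l\Big)\le C\exp\big(\nu N-cN^2\Lambda^{-5/4}\big)\le C\exp(C\nu^2\Lambda^{5/4}),
\]
which proves \eqref{env}.

Multiply \eqref{damp} by $\pi_j$, use $\pi_{j-1}\le e^{c_1\gamma_j}\pi_j$, and sum over $j\le m$. By (c), $D_m^{-\nu}\le C$. With \eqref{env}, we obtain
\begin{equation}\label{ME}
M_E:=\sum_{j\le m}D_{E,j}^{-\nu_E}\mu_j\le C\Theta\Big(1+\sum_{\beta\notin E}\sum_{j\le m}D_{E,j}^{-\nu_E}\mu_{\beta,j}\Big).
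\end{equation}

\emph{Step 4: induction on the dimension.} Fix $\beta\in R_+\setminus E$ and let $E'=E+\bR\beta$. Split the inner sum in \eqref{ME} into three parts.
\begin{itemize}
\item The indices with $D_{E,j}\ge1$ contribute at most $C$.
\item If $D_{E,j}<1$ and $X_\beta(t_j)\le D_{E,j}^{1/4}$, then $D_{E',j}\le CD_{E,j}^{1/4}$ by \eqref{norms}. Since $\nu_{E'}=4\nu_E$, these indices contribute at most $CM_{E'}$.
\item If $D_{E,j}<1$ and $X_\beta(t_j)>D_{E,j}^{1/4}$, then $\mu_{\beta,j}\le ChD_{E,j}^{-1/2}$, and the summand is at most $Ch/D_{E,j}$. For $\alpha\in R_E$ we have $X_\alpha\le CD_{E,j}$ on $[t_{j-1},t_j]$, because $o_j\le r$. So these indices contribute at most $CV(0,T)\le C\Lambda$.
\end{itemize}
Thus $M_E\le C\Theta(\Lambda+\sum_{E'\supsetneq E}M_{E'})$, and downward induction gives $M_E\le C\Theta^d\Lambda$.

If $j\in\mathcal N$, then $D_{\bR\alpha,j}\le Cr$ for some root $\alpha$. Consequently
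\[
\sum_{j\in\mathcal N}\mu_j\le Cr^{1/\sqrt\Lambda}\,\Theta^d\Lambda\le C\Lambda\exp\big(-\tfrac12\Lambda^{1/2}+C\Lambda^{1/4}\big).
\]
This proves the second part of \eqref{two}.
\end{proof}

\begin{proof}[Proof of \eqref{A}]
By \eqref{supb} and \eqref{good} with $N=2p$,
\[
\|e_m\1_{\Omega_m^c}\|_p\le\|e_m\|_{2p}\,\bP(\Omega_m^c)^{1/(2p)}\le C\sqrt h.
\]
Lemma \ref{fixed} and \eqref{BDG} now give $\|e_m\|_p^p\le Ch^{p/2}+Ch\sum_{\ell<m}\|e_\ell\|_p^p$. The discrete Gronwall inequality finishes the proof of Theorems \ref{main1} and \ref{main2}.
\end{proof}

\subsection{Optimality of the rates}

\begin{Thm}\label{main3}
Let $d_1=d$, $\sigma=I$ and $b=0$. Let $k>0$ be independent of time and invariant under the Weyl group, with $\min k<1/2$. There is $c>0$ such that, for all large $n$ and all measurable $\bR^d$-valued functions $\widehat X_0,\dots,\widehat X_n$ of $(B(t_1),\dots,B(t_n))$,
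\[
\bE\Big[\max_{\ell\le n}|X(t_\ell)-\widehat X_\ell|\Big]\ge c\sqrt{\frac{\log n}n}.
\]
\end{Thm}
\begin{proof}
Every root is conjugate to a simple one, so there is a simple root $\alpha$ with $k_0=k(\alpha)<1/2$. Put $Z=X_\alpha/|\alpha|$ and $\widetilde B=B_\alpha/|\alpha|$. We first compare $Z$ with a Bessel process, as in \cite{De}.

The reflection $s_\alpha$ permutes $R_+\setminus\{\alpha\}$. For $\beta$ in this set and $x\in\bW$, we have $\langle\alpha,\beta\rangle(1/x_\beta-1/x_{s_\alpha\beta})\le0$. Pairing $\beta$ with $s_\alpha\beta$ shows that the drift of $Z$ is at most $k_0/Z$. Let $\mathcal R$ solve $\rd\mathcal R=\rd\widetilde B+k_0\mathcal R^{-1}\rd t$ with $\mathcal R(0)=Z(0)$. The difference $Z-\mathcal R$ is absolutely continuous and nonincreasing where it is positive, so $Z\le\mathcal R$.

The process $\mathcal R$ is a Bessel process of dimension $2k_0+1$. Its transition density \cite[Chapter XI]{RY} and comparison with the process started at $0$ give
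\[
\bP(\mathcal R(t)\le\sqrt h)\ge ch^{k_0+1/2}\quad(T/2\le t\le T),\qquad\sup_{x\ge0}\bP_x(\mathcal R(t)\le\sqrt h)\le C(h/t)^{k_0+1/2}\quad(t>0).
\]
Let $\chi=1/2-k_0>0$, and let $N$ be the number of $j<n$ with $t_j\ge T/2$ and $\mathcal R(t_j)\le\sqrt h$. Then $\bE N\ge cn^\chi$, and the Markov property gives $\bE N^2\le Cn^\chi\bE N$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\bP(N\ge cn^\chi)\ge c.
\end{equation}

We now use a resampling argument of the kind employed in \cite{HJ}. Let $B'$ be a conditionally independent copy of $B$ given $(B(t_j))_{j\le n}$, and let $X'=\xi+B'+K'$ be the corresponding solution. The pairs $(X,\widehat X)$ and $(X',\widehat X)$ have the same law, so
\begin{equation}\label{copy}
\bE\max_\ell|X(t_\ell)-X'(t_\ell)|\le2\,\bE\max_\ell|X(t_\ell)-\widehat X_\ell|.
\end{equation}
Put $a=\sqrt{\chi\Lambda/8}$, which exceeds $1$ for large $n$, and
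\[
F_j=\Big\{\sup_{t\in[t_j,t_{j+1}]}|B'(t)-B'(t_j)|\le\sqrt h,\quad\inf_{t\in[t_j,t_{j+1}]}(\widetilde B(t)-\widetilde B(t_j))\le-a\sqrt h\Big\}.
\]
The event $F_j$ is independent of $(B,B')$ up to time $t_j$. A standard Brownian bridge from $0$ to $y\in[-1,1]$ on $[0,1]$ reaches $-a$ with probability $e^{-2a(a+y)}\ge e^{-4a^2}$. Hence $\bP(F_j)\ge cn^{-\chi/2}$. The probability that $N\ge cn^\chi$ and that $F_j$ fails at every index counted by $N$ is therefore at most $\exp(-cn^{\chi/2})$. By \eqref{PZ}, with probability at least $c$ there is $j$ such that $Z(t_j)\le\sqrt h$ and $F_j$ occurs.

For such $j$, the constraint $Z\ge0$ forces $V(t_j,t_{j+1})\ge c(a-1)\sqrt h$. By \eqref{incr1},
\[
|K(t_{j+1})-K(t_j)|\ge c(a-1)\sqrt h,\qquad|K'(t_{j+1})-K'(t_j)|\le C\sqrt h.
\]
On the grid, $X-X'=K-K'$. So for large $n$ we have $\max_\ell|X(t_\ell)-X'(t_\ell)|\ge c\sqrt{h\Lambda}$ on this event, and \eqref{copy} completes the proof.
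\end{proof}

\begin{Rem}
The order $1/2$ in \eqref{A} and \eqref{C} cannot be improved for the class \eqref{SDE}, however strong the repulsion. To any system, adjoin two coordinates orthogonal to all roots and driven by two new Brownian motions, with $\rd X^{1}=\rd B^{1}$ and $\rd X^{2}=X^{1}\rd B^{2}$. This preserves Assumption \ref{Ass} and \eqref{F}. By Clark and Cameron \cite{CC}, every approximation of $\int_0^TB^1\rd B^2$ from the grid values has $L^2$-error at least $cn^{-1/2}$. Particular equations can have a higher order, for instance those with additive noise and strong repulsion \cite{Al,NS,NT24}.
\end{Rem}

\end{document}
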